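\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The range of solvability of the Fu-Yau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fu-Yau equation on a compact K\"ahler manifold is known to have an elliptic solution when $A=\|e^{-\vp}\|_{L^1}$ is below an unspecified constant. We replace this smallness condition by sharp thresholds, for both signs of the slope $\alpha$. When $\rho=0$, we determine all possible values of $1/A$ up to a window whose length is independent of $\alpha$. Examples show that these values need not form an interval.
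\end{abstract}

\maketitle

\section{Introduction}

The Strominger system \cite{Str86} describes supersymmetric compactifications of the heterotic string with torsion. It is also a source of canonical metrics in non-K\"ahler geometry. Li and Yau \cite{LY05} solved it by perturbing K\"ahler solutions, and Fu and Yau \cite{FY07,FY08} solved it on the non-K\"ahler torus bundles of Goldstein and Prokushkin \cite{GP04}. In the Fu-Yau ansatz, the unknown is a conformal factor $e^{\vp}$ on the base. The system, and its modification in higher dimensions, then reduce to the Fu-Yau equation
\begin{equation}\label{FY}
\ddbar(e^{\vp}\omega-\alpha e^{-\vp}\rho)\wedge\omega^{n-2}
+n\alpha(\ddbar\vp)^2\wedge\omega^{n-2}+\mu\frac{\omega^{n}}{n!}=0.
\end{equation}
Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of dimension $n\geq2$, $\alpha\neq0$ is a constant, $\rho$ is a smooth real $(1,1)$-form, and $\mu$ is a smooth function with $\int_M\mu\,\omega^n=0$. A smooth solution is \emph{admissible} if it satisfies the elliptic condition
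\begin{equation}\label{adm}
\ti\omega=e^{\vp}\omega+\alpha e^{-\vp}\rho+2n\alpha\ddbar\vp\in\Gamma_2,
\end{equation}
that is, if the eigenvalues of $\ti\omega$ with respect to $\omega$ satisfy $\sigma_1>0$ and $\sigma_2>0$. We put $A=\|e^{-\vp}\|_{L^1}$, where the volume form is normalized to have total mass one.

Fu and Yau solved \eqref{FY} for $n=2$. Phong, Picard and Zhang \cite{PPZ17} treated $\alpha<0$ in all dimensions. Chu, Huang and Zhu \cite[Theorem 1.1]{CHZ19a} proved, for every $n$ and $\alpha$, that there is a small $A_0=A_0(\alpha,\rho,\mu,M,\omega)$ such that an admissible solution exists for each $A\leq A_0$. A parallel result, which covers a family of Hessian equations, is in \cite{PPZ21}, and an extension to astheno-K\"ahler manifolds is in \cite{CHZ19b}. All these theorems require $e^\vp$, which measures the size of the base, to be sufficiently large. In this paper we determine how large it has to be.

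It is convenient to write
\[
v=e^{\vp},\qquad s=\min_Mv .
\]
Distinct admissible solutions are strictly ordered (see Subsection \ref{sub:uniq}), so either $s$ or $A$ determines the solution. Let $S\subset(0,\infty)$ be the set of values of $s$ taken by admissible solutions, and let
\[
s_*=\inf\{s>0~|~[s,\infty)\subset S\}.
\]
For $t>0$, we set
\[
\chi^{\pm}_t=t\omega\pm\frac{\alpha}{t}\rho,\qquad
\kappa=\frac{4\alpha\mu}{(n-1)!},\qquad
\nu=\frac{\ddbar\rho\wedge\omega^{n-2}}{\omega^n}.
\]
As in \cite{PPZ17,CHZ19a}, equation \eqref{FY} is equivalent to $\sigma_2(\ti\omega)=\binom n2F(z,v,\de\vp)$, where, for a $(1,0)$-covector $p$ at $z$,
\begin{equation}\label{F}
\begin{split}
F(z,t,p)\,\omega^n={}&\Big((\chi_t^+)^2-4n\alpha\ii\,p\wedge\bar p\wedge\chi_t^-\Big)\wedge\omega^{n-2}
+\Big(\frac{4n\alpha^2}{t}\nu-\kappa\Big)\omega^n\\
&-\frac{4n\alpha^2}{t}\ii\,(p\wedge\dbar\rho+\de\rho\wedge\bar p)\wedge\omega^{n-2}.
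\end{split}
\end{equation}
If $\rho=0$, then $F=t^2-4\alpha t|p|^2-\kappa$. When $\alpha<0$, we let $s_0$ be the infimum of all $s>0$ such that
\[
\chi_t^{\pm}\wedge\omega^{n-2}>0\quad\text{and}\quad F(z,t,p)>0\qquad\text{for all $t\geq s$ and all $(z,p)$.}
\]
This number is computed from the data by pointwise algebra. Finally, let
\[
\Lambda=\big(|\alpha|\,\|\mu\|_{C^0}+|\alpha|\,\|\rho\|_{C^2}\big)^{1/2}+\big(\alpha^2\|\rho\|_{C^2}\big)^{1/3}.
\]

\begin{theorem}\label{thm1}
\begin{enumerate}[\rm(i)]
\item If $\alpha<0$, then \eqref{FY} has an admissible solution with $\min_Me^\vp=s$ for every $s>s_0$. For $\rho=0$, this is the range $s^2>\max_M\kappa$.
\item There is a constant $C_0$, depending only on $(M,\omega)$, such that for either sign of $\alpha$ an admissible solution with $\min_Me^\vp=s$ exists for every $s>C_0\Lambda$. Moreover, an admissible solution with $\|e^{-\vp}\|_{L^1}=A$ exists whenever
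\[
A^{-1}>C_0(\Lambda+\|\mu\|_{C^0}).
\]
\end{enumerate}
\end{theorem}

No derivative of $\mu$ enters these thresholds, and (i) involves no analytic constant of $(M,\omega)$. Our second theorem gives matching existence and non-existence results, with the exact leading term.

\begin{theorem}\label{thm2}
The following statements hold for all $\alpha\neq0$, with a constant $C$ that depends on $\rho$, $\mu$ and $(M,\omega)$, but not on $\alpha$.
\begin{enumerate}[\rm(i)]
\item Let $\rho=0$, $\mu\not\equiv0$ and $s_1=(\max_M\kappa)^{1/2}$. Then
\[
(s_1+C,\infty)\subset S\subset(s_1-C,\infty).
\]
An admissible solution with $\|e^{-\vp}\|_{L^1}=A$ exists if $A^{-1}>s_1+C$, and does not exist if $A^{-1}<s_1-C$.
\item Let $\nu\not\equiv0$ and $s_1=\big(4n\alpha^2\max_M(-\nu)\big)^{1/3}$. Then $|s_*-s_1|\leq C|\alpha|^{1/3}$.
\end{enumerate}
\end{theorem}

One would like to go further and find a single critical value of $A$ that separates existence from non-existence. Part (iii) of the next theorem shows that there is no such value in general. Parts (i) and (ii) concern the sharpness of Theorem \ref{thm1}.

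\begin{theorem}\label{thm3}
Let $\rho=0$, let $\mathbb T=\mathbb C^n/(2\pi\mathbb Z)^{2n}$ with $\omega=\ii\sum dz_j\wedge d\bar z_j$, and let $x=\re z_1$.
\begin{enumerate}[\rm(i)]
\item On $\mathbb T$, take $\mu=-\frac{(n-1)!}{4}a\cos x$ with any $a>0$. If $\alpha<0$, then $S=(s_0,\infty)$. If $\alpha>0$, then $S\subset(c_n\Lambda,\infty)$, where $c_n>0$ depends only on $n$.
\item For each $\alpha>0$, there is a sequence of functions $\mu$ on $\mathbb T$ along which $\max\kappa$ is bounded and $s_*\to\infty$.
\item For each $\alpha\neq0$ and $n\geq 2$, there are $(M,\omega)$ and $\mu$ for which $S$ is not an interval.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the threshold in Theorem \ref{thm1} (i) is attained, and the one for $s$ in (ii) is attained up to the value of $C_0$. For $\alpha>0$, the two-sided bound on $\mu$ cannot be replaced by the one-sided bound that suffices for $\alpha<0$. We obtain $C_0$ by compactness and do not compute it. If $\rho\neq0$ and $\nu\equiv0$, we prove only the bounds of Theorem \ref{thm1}.
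\end{remark}

Let us describe the estimates. For $\alpha>0$, the term $-4\alpha v|\de\vp|^2$ in $F$ can make the equation degenerate. In \cite{CHZ19a,PPZ21}, this is prevented by keeping $|\alpha|e^{-\vp}|\de\dbar\vp|$ small along a continuity path, which uses derivatives of $\mu$. We borrow the idea of a self-improving bound from these papers, but apply it to the gradient alone. The main point is a Lipschitz estimate for the complex $\sigma_2$ equation when the right-hand side is only $C^0$-close to a constant. Its proof combines Savin's small perturbation argument \cite{Sav07} with an iteration over ellipsoids in the manner of Caffarelli \cite{Caf90}. For related results, see \cite{CX23} on the complex Monge-Amp\`ere equation, and \cite{He26,Lyu26} on the real $\sigma_2$ equation.

Our second order estimate is of the type found by Hou, Ma and Wu \cite{HMW10}, and we combine it with the Liouville theorem of Dinew and Ko{\l}odziej \cite{DK17}. This scheme was used for $\alpha<0$ in \cite{PPZ17,CHZ19b}. We need a version that holds down to $s_0$, and that stays uniform as $|\alpha|\to\infty$ and the equation degenerates. We derive it from a complex analogue of the almost Jacobi inequality of Shankar and Yuan \cite{SY23}.

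Sections 2, 3 and 4 contain the zero, first and second order estimates. The three theorems are proved in Section 5. A constant is called \emph{uniform} if it depends only on $(M,\omega)$. We write $\Delta u=g^{i\bar j}u_{i\bar j}$ and $|\de u|^2=g^{i\bar j}u_iu_{\bar j}$.

\section{Zero order estimate}

In this section, we bound the oscillation of $v$ without any smallness assumption on $A$. Note that $\lambda\in\Gamma_2$ implies $|\lambda|^2=\sigma_1^2-2\sigma_2<\sigma_1^2$. Hence \eqref{adm} gives $\ti\omega\wedge\omega^{n-2}>0$.

\begin{proposition}\label{C0}
Let $\vp$ be an admissible solution such that $\chi^+_v\wedge\omega^{n-2}\geq c_0v\,\omega^{n-1}$ for some $c_0>0$. Then, for a uniform constant $C$,
\[
s\leq A^{-1}\leq\max_Mv\leq s+Cm,\qquad m=\frac1{c_0}\Big(\|\mu\|_{C^0}+\frac{|\alpha|}{s}\|\nu\|_{C^0}\Big).
\]
\end{proposition}

\begin{proof}
Only the last inequality needs a proof. Let $\xi$ and $\zeta$ be Lipschitz functions of $\vp$ with $\zeta'=e^{-\vp}\xi'$. Multiplying \eqref{FY} by $\xi$ and integrating by parts (cf. \cite{PPZ17,CHZ19a}), we get
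\[
\frac12\int_M\xi'\,\ii\de\vp\wedge\dbar\vp\wedge(\chi_v^++\ti\omega)\wedge\omega^{n-2}
=\int_M\Big(\frac{\xi\mu}{n!}-\alpha\zeta\nu\Big)\omega^n.
\]
For $k\geq s$, we take either $\xi=(v-k)_+$ and $\zeta=(\log\frac vk)_+$, or $\xi=-(k-v)_+$ and $\zeta=-(\log\frac kv)_+$. In both cases $|\zeta|\leq|\xi|/s$, so
\[
\int_M|\de\xi|^2\omega^n\leq Cm\int_M|\xi|\,\omega^n.
\]
Let $k_0$ be a median of $v$, let $q=\frac{2n}{n-1}$, and let $V(k)$ be the volume of $\{v>k\}$. For $k\geq k_0$, the function $(v-k)_+$ vanishes on at least half of $M$. The Sobolev-Poincar\'e and H\"older inequalities give $\|(v-k)_+\|_{L^q}\leq CmV(k)^{1-1/q}$. Thus
\[
V(k')\leq\Big(\frac{Cm}{k'-k}\Big)^qV(k)^{q-1}\qquad\text{for }k'>k\geq k_0.
\]
Since $q-1>1$, De Giorgi's iteration yields $v\leq k_0+Cm$. The second choice of $\xi$ yields $v\geq k_0-Cm$ in the same way.
\end{proof}

\section{First order estimate}

In this section, we assume $\alpha>0$ and $\Lambda>0$. For an admissible solution, we define
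\[
\theta=\theta(\vp)=\frac1s\max_M\sqrt{\alpha v}\,|\de\vp|,\qquad\eta=\frac{\Lambda^2}{s^2}.
\]

\begin{proposition}\label{C1}
There is a uniform constant $\theta_0\in(0,1)$ such that every admissible solution with $\theta\leq\theta_0$ satisfies $\theta<\eta^{1/5}$.
\end{proposition}

This is a non-degeneracy estimate. Indeed, if $\eta\leq1$, then
\begin{equation}\label{eta}
\alpha\|\mu\|_{C^0}\leq\eta s^2,\qquad
\alpha^{j}\|\rho\|_{C^2}\leq\eta s^{j+1}\quad\text{for }j=1,\tfrac32,2.
\end{equation}
If also $\theta\leq1$, then \eqref{F} gives, along the solution,
\begin{equation}\label{Fclose}
|F-v^2|+|\de\vp|\,|F_p|\leq C(\theta^2+\eta)s^2 .
\end{equation}

We need two local lemmas. In them, $C$ depends only on $n$, and $\Hs w$ is the Hermitian matrix $(\de_{\bar i}\de_jw)$. Thus $\Hs(w\circ T)=T^*(\Hs w)T$ for a complex linear map $T$. The first lemma follows the method of \cite{Sav07}.

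\begin{lemma}\label{harm}
For every $\ve>0$, there is $\delta=\delta(n,\ve)>0$ with the following property. Let $w\in C^2(B_1)$ with $|w|\leq1$, and let $a$ be a continuous Hermitian matrix function with $|a-I|\leq\delta$. Suppose that $\tr(a\Hs w)\geq-\delta$ in $B_1$, and that $\tr(a\Hs w)\leq\delta$ at every point where $\Hs w\geq-\delta^{-1}I$. Then there is a harmonic function $h$ on $B_1$ such that $|h|\leq1$, and $|w-h|\leq\ve$ on $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $w_j,a_j$ satisfy the hypotheses with $\delta_j\to0$. It suffices to show that a subsequence of $w_j$ converges locally uniformly to a harmonic function. We first find $c=c(n)>0$ such that, for fixed $r,\gamma>0$ and all large $j$,
\begin{equation}\label{decay}
\osc_{B_{r/8}(y)}w_j\leq\max\big\{\gamma,(1-c)\osc_{B_r(y)}w_j\big\}
\quad\text{whenever }\overline{B_r(y)}\subset B_1.
\end{equation}
We may assume $\osc_{B_r(y)}w_j\geq\gamma$. Rescale $w_j|_{B_r(y)}$ to a function $\hat w$ on $B_1$ with infimum $0$ and supremum $1$. It satisfies the hypotheses with some $\delta_j'\to0$. If $\inf_{B_{1/8}}\hat w\geq\frac1{16}$, then \eqref{decay} holds.

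Otherwise, for $|\xi|\leq\frac18$, the function $\hat w+|z-\xi|^2$ has infimum at most $\frac18$, and it is at least $\frac9{64}$ outside $B_{1/2}$. So it has a minimum point in $B_{1/2}$. At this point, $\hat w\leq\frac18$, $\xi=z+\frac12\nabla\hat w$, and the real Hessian satisfies $\nabla^2\hat w\geq-2I$. The upper differential inequality therefore applies there, and gives $|\nabla^2\hat w|\leq C$. By the area formula, $\{\hat w\leq\frac18\}\cap B_{1/2}$ has measure at least $C^{-1}$. The weak Harnack inequality \cite[Theorem 9.22]{GT} for $1-\hat w$ now gives $\hat w\leq1-c$ on $B_{1/2}$. This proves \eqref{decay}.

By iterating \eqref{decay} finitely many times, we see that the sequence is locally equicontinuous. If a fixed smooth function, plus a constant, touches $w_j$ from below, then $\Hs w_j\geq-\delta_j^{-1}I$ at the contact point for large $j$. Hence both differential inequalities pass to any locally uniform limit in the viscosity sense, and the limit is harmonic.
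\end{proof}

For a Hermitian matrix $H$, put $G(H)=(\tr H)I-H$. Then $2\sigma_2(H)=\tr(G(H)H)$ and
\[
\sigma_2(H+E)=\sigma_2(H)+\tr(G(H)E)+\sigma_2(E).
\]
If $H\in\Gamma_2$, the eigenvalues $G_i=\sigma_1-\lambda_i$ of $G(H)$ are positive, and for $i\neq j$,
\[
2G_iG_j=(\sigma_1-\lambda_i-\lambda_j)^2+\sigma_1^2-\lambda_i^2-\lambda_j^2\geq2\sigma_2.
\]
Suppose that $\sigma_2(H)=\binom n2$. Put $T=G(H)^{1/2}$ and $\|E\|_H=|TET|$. In an eigenbasis of $H$, the entries of $T^{-1}G(E)T^{-1}$ are combinations of the entries of $TET$ with coefficients $\pm(G_iG_j)^{-1}$, $i\neq j$. Therefore
\begin{equation}\label{alg}
|T^{-1}G(E)T^{-1}|\leq C\|E\|_H,\qquad|\tr(G(E)E')|\leq C\|E\|_H\|E'\|_H,
\end{equation}
however large $H$ is. In particular, if $\|E\|_H\leq C^{-1}$, then $H+E\in\Gamma_2$ and
\begin{equation}\label{alg2}
|\sigma_2(H+E)-\sigma_2(H)|\leq C\|E\|_H,\qquad\tfrac12G(H)\leq G(H+E)\leq2G(H).
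\end{equation}
These inequalities take the place of the affine invariance of the Monge-Amp\`ere operator.

\begin{lemma}\label{pert}
There is $\ve_0=\ve_0(n)>0$ with the following property. Let $0<\ve\leq\ve_0$ and $\psi\in C^2(B_1)$. Let $P$ and $R$ be continuous matrix functions, with $R$ Hermitian, such that
\[
|P(z)-I|\leq\ve_0|z|,\qquad|R(0)|\leq\ve,\qquad|R(z)-R(0)|\leq\ve|z|.
\]
Suppose that $W=I+R+P^*(\Hs\psi)P$ lies in $\Gamma_2$, and that $|\sigma_2(W)-\binom n2|\leq\ve$ and $|\psi|\leq\ve$ in $B_1$. Then $|\nabla\psi(0)|\leq C\ve$.
\end{lemma}

\begin{proof}
We will choose, in this order, a small $\vartheta\leq\frac18$, a large $N$ and a small $\ve_0$. The constants $C$ in the proof are independent of these choices. Put $\ve'=N\ve$ and $r_k=\vartheta^k/n$. We construct real polynomials $q_k$ of degree at most two such that
\begin{equation}\label{inda}
H_k:=I+R(0)+\Hs q_k\in\Gamma_2,\qquad\sigma_2(H_k)=\tbinom n2,\qquad|\psi-q_k|\leq\ve'r_k^2\ \text{ on }\Omega_k,
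\end{equation}
where $T_k=G(H_k)^{1/2}$ and $\Omega_k=r_kT_kB_1\subset B_1$, and such that
\begin{equation}\label{indb}
\|H_{k+1}-H_k\|_{H_k}\leq C\ve',\qquad|\nabla(q_{k+1}-q_k)(0)|\leq C\ve'r_k|T_k^{-1}|.
\end{equation}
For $k=0$, we take $q_0=t|z|^2$ with a suitable $|t|\leq C\ve$. Then \eqref{inda} holds if $N$ is large.

Suppose that $q_0,\dots,q_k$ have been found. By \eqref{alg2} and \eqref{indb},
\begin{equation}\label{growth}
|T_k|+|T_k^{-1}|\leq C2^{k/2},\qquad|\Hs q_k|\leq C2^k\ve',\qquad|z|\leq C4^{-k}\ \text{ on }\Omega_k.
\end{equation}
Let $W_k=I+R+P^*(\Hs q_k)P$ and $Z=T_k^{-1}PT_k$. On $\Omega_k$, it follows that
\[
\|W_k-H_k\|_{H_k}\leq C(N^{-1}+\ve_0)\ve',\qquad|Z-I|\leq C\ve_0.
\]
Let $\delta\leq\frac12$ be given by Lemma \ref{harm} for the accuracy $\vartheta^3$. If $N$ is large and $\ve_0$ is small, then \eqref{alg} and \eqref{alg2} show that
\[
W_k\in\Gamma_2,\qquad|\sigma_2(W)-\sigma_2(W_k)|\leq\tfrac12\delta\ve',\qquad|a-I|\leq\delta,
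\]
where $a=ZT_k^{-1}G(W_k)T_k^{-1}Z^*$. For $\zeta\in B_1$, define
\[
w(\zeta)=\frac{(\psi-q_k)(r_kT_k\zeta)}{\ve'r_k^2},\qquad X=\Hs w.
\]
Then $|w|\leq1$. The matrix $E=W-W_k$ satisfies $T_kET_k=\ve'Z^*XZ$, and so $\tr(G(W_k)E)=\ve'\tr(aX)$.

We check the two differential inequalities of Lemma \ref{harm}. G{\aa}rding's inequality $\tr(G(W_k)W)\geq2\sqrt{\sigma_2(W_k)\sigma_2(W)}$ gives
\[
\ve'\tr(aX)\geq-2|\sigma_2(W)-\sigma_2(W_k)|\geq-\delta\ve'.
\]
Next, split $X=X_+-X_-$ into its positive and negative parts, and split $E=E_+-E_-$ accordingly. Since $E_\pm\geq0$, we have
\[
\sigma_2(E)\geq-\tr(G(E_+)E_-)\geq-C\ve'^2|X_+||X_-|
\]
by \eqref{alg}. Hence
\[
\tfrac12|X_+|-C|X_-|\leq\tr(aX)\leq\tfrac12\delta+C\ve'|X_+||X_-|.
\]
Suppose that $X\geq-\delta^{-1}I$ at a point. If $\ve_0$ is small, this gives first $|X_+|\leq C\delta^{-1}$, and then $\tr(aX)\leq\delta$.

Thus Lemma \ref{harm} applies. Let $\pi$ be the second order Taylor polynomial of $h$ at $0$. Its coefficients are bounded by $C$, $\tr\Hs\pi=0$, and $|w-\pi|\leq C\vartheta^3$ on $B_{2\vartheta}$. We set
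\[
q_{k+1}(r_kT_k\zeta)=q_k(r_kT_k\zeta)+\ve'r_k^2\big(\pi(\zeta)+t|\zeta|^2\big).
\]
For $|t|\leq1$, \eqref{indb} holds, and $\sigma_2(H_{k+1})=\binom n2+n\ve't+O(\ve'^2)$ by \eqref{alg}. So we can choose $|t|\leq C\ve'$ with $\sigma_2(H_{k+1})=\binom n2$. By \eqref{alg2}, $H_{k+1}\in\Gamma_2$ and $\Omega_{k+1}\subset r_kT_kB_{2\vartheta}$. On this set,
\[
|\psi-q_{k+1}|\leq C\ve'r_k^2(\vartheta^3+\ve'\vartheta^2)\leq\ve'r_{k+1}^2,
\]
provided that $\vartheta$ and $\ve_0$ are small. The induction is complete.

The ellipsoid $\Omega_k$ contains the ball of radius $C^{-1}2^{-k/2}r_k$ about $0$. On that ball, $q_k$ differs from the affine Taylor polynomial of $\psi$ by $O(r_k^2)$. Hence $|\nabla q_k(0)-\nabla\psi(0)|=O(2^{k/2}r_k)\to0$. Summing \eqref{indb} and using \eqref{growth}, we obtain $|\nabla\psi(0)|\leq CN\ve$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C1}]
If the proposition fails, there is a sequence of data $(\alpha,\rho,\mu)$ and admissible solutions with $0<\eta\leq\theta^5$ and $\theta\to0$. We omit the index. Let $x_0$ be a point where the maximum defining $\theta$ is attained, and put
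\[
v_0=v(x_0),\qquad r=\frac1{|\de\vp|(x_0)}=\frac{\sqrt{\alpha v_0}}{\theta s},\qquad
\delta=\frac{\alpha}{v_0r^2}=\frac{\theta^2s^2}{v_0^2}\leq\theta^2.
\]
The definition of $\theta$ gives
\begin{equation}\label{lip}
\big|\de\sqrt{v/v_0}\big|\leq\frac1{2r}\quad\text{on }M.
\end{equation}
Choose holomorphic coordinates centered at $x_0$, on a ball of uniform size, in which $g(0)=I$ and $g$ has uniformly bounded derivatives. Let $d=\ve_1\min\{1,r\}$, where $\ve_1$ is a small uniform constant. The constants $C$ below are uniform and independent of $\ve_1$. On $B_d$, we have $\frac12\leq v/v_0\leq2$ and $|\de\vp|\leq2/r$.

\begin{claim}\label{cl1}
Along a subsequence, $(r/d)^2\osc_{B_d}\vp\to0$.
\end{claim}

Suppose first that $r\geq\theta$ along a subsequence. Proposition \ref{C0} and \eqref{eta} give
\[
\osc_{B_d}\vp\leq\frac{C\eta s^2}{\alpha v_0}=\frac{C\eta}{\theta^2r^2}.
\]
Since $r/d=\ve_1^{-1}\max\{1,r\}$, the quantity in the claim is at most $C\ve_1^{-2}\eta\theta^{-4}$, which tends to $0$.

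Otherwise $r\to0$ and $d=\ve_1r$. By \eqref{lip}, a subsequence of the functions $v(rz)/v_0$ converges locally uniformly on $\mathbb C^n$ to some $\hat v\geq0$ with $\hat v(0)=1$. Because
\begin{equation}\label{div}
(\ddbar\vp)^2=-\ddbar(\ii\de\vp\wedge\dbar\vp),
\end{equation}
equation \eqref{FY} reads $\ddbar\,\Xi\wedge\omega^{n-2}=-\mu\omega^n/n!$, where
\[
\Xi=\chi_v^--n\alpha\ii\de\vp\wedge\dbar\vp=v\big(\omega+O(\eta+\theta^2)\big).
\]
We test this against $\zeta(z/r)$, with $\zeta\in C_c^\infty(\mathbb C^n)$, and divide by $v_0r^{2n-2}$. Since $\|\mu\|_{C^0}r^2/v_0\leq\eta\theta^{-2}\to0$, we get $\int\hat v\,\Delta\zeta=0$ in the limit. So $\hat v$ is a nonnegative entire harmonic function, and $\hat v\equiv1$. Claim \ref{cl1} follows.

On $B_1$, we now define
\[
\psi=\frac{2n\alpha}{v_0d^2}\big(\vp-\vp(x_0)\big),\qquad
P=\Big(\frac{v_0}{v}\Big)^{1/2}g^{-1/2},\qquad
R=\frac{\alpha}{v^2}g^{-1/2}\rho\,g^{-1/2},
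\]
where the right-hand sides are evaluated at $d\cdot z$. Then $W=I+R+P^*(\Hs\psi)P$ is the matrix of $\ti\omega/v$ in a unitary frame. We have $|P-I|\leq C\ve_1|z|$. By \eqref{eta}, \eqref{Fclose} and Claim \ref{cl1}, far enough along the subsequence,
\[
|R|+|\nabla R|+\big|\sigma_2(W)-\tbinom n2\big|+|\psi|\leq C\delta.
\]
For small $\ve_1$, Lemma \ref{pert} gives $|\de\psi(0)|\leq C\delta$. But $|\de\psi(0)|=2n\delta r/d\geq2n\delta/\ve_1$. This is a contradiction when $\ve_1$ is small enough.
\end{proof}

\section{Second order estimate}

In order to get bounds that are independent of $\alpha$, we consider a more general equation. Let $0<\tau\leq1$, and let $u$ be a smooth solution of
\begin{equation}\label{gen}
\hat\omega:=\chi(z,u)+\ddbar u\in\Gamma_2,\qquad\sigma_2(\hat\omega)=\Sigma(z,u,\de u),
\end{equation}
where
\[
\chi=\omega+\tau\chi',\qquad
\Sigma(z,u,p)=f(z)+\tau\big(Q^{k\bar l}p_k\bar p_l+2\re(V^kp_k)+Y\big).
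\]
Here $\chi'$, $Q$, $V$ and $Y$ are smooth in $(z,u)$, and $Q$ is Hermitian with least eigenvalue $\lambda_{\min}(Q)$. We write $\Sigma_p$ for the vector with components $\Sigma^k=\de\Sigma/\de p_k$, and we put $K=1+\max_M|\de u|^2$.

\begin{proposition}\label{C2}
Suppose that the following hold for some $M_0\geq1$.
\begin{enumerate}[\rm(a)]
\item We have $|u|\leq M_0$ and $\chi(z,u)\wedge\omega^{n-2}\geq M_0^{-1}\omega^{n-1}$. The $C^2$ norms of $f,\chi',Q,V,Y$ on $M\times[\min u,\max u]$ are at most $M_0$.
\item There is a smooth function $b=b(u)$ such that, along the solution,
\[
M_0^{-1}\leq bK\leq M_0,\qquad|b'|+|b''|\leq M_0b,\qquad b|\de u|^2\leq\tfrac1{64},
\]
\begin{equation}\label{gamma}
\gamma:=\tfrac18b\Sigma+\tau\lambda_{\min}(Q)-8b|\de u||\Sigma_p|\geq M_0^{-1}\big(\tau+K^{-1}|\de f|^2\big).
\end{equation}
\end{enumerate}
Then $|\de u|+|\de\dbar u|\leq C$, where $C$ depends only on $M_0$ and $(M,\omega)$.
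\end{proposition}

In this section, $C$ depends only on $M_0$ and $(M,\omega)$. We compute with covariant derivatives, in a unitary frame in which $\hat\omega$ has the diagonal matrix $(\hat g_{i\bar j})$ with entries $\lambda_1\geq\dots\geq\lambda_n$. Put $\sigma=\sigma_1(\hat\omega)$, $G_i=\sigma-\lambda_i$ and $\lambda_i^-=\max\{-\lambda_i,0\}$. From $\sigma^2=|\lambda|^2+2\Sigma$, we have
\begin{equation}\label{Gi}
\Sigma/\sigma\leq G_i\leq2\sigma\ \text{ for all }i,\qquad G_i\geq\sigma/4\ \text{ for }i\geq2.
\end{equation}
We also use the notation
\[
Lw=\sum_iG_iw_{i\bar i}-2\re(\Sigma^kw_k),\qquad\ell_k=(\log\sigma)_k,
\]
\[
U_k^2=\sum_l(|u_{kl}|^2+|u_{k\bar l}|^2),\qquad U^2=\sum_kU_k^2.
\]
Note that $|\Sigma_p|\leq C\tau\sqrt K$ and $0<\Sigma\leq CK$.

\begin{lemma}\label{jac}
At any point where $\sigma\geq K$, we have
\[
L\log\sigma\geq\tau\lambda_{\min}(Q)\frac{U^2}\sigma-2\sum_k\lambda_k^-|\ell_k|^2-4|\ell|\mathcal E-C\tau U-C\sigma,
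\]
where $\mathcal E=\sqrt2|\Sigma_p|U/\sigma+C\big(|\de f|/\sigma+\tau\sqrt K\big)$.
\end{lemma}

\begin{proof}
At such a point, $u_{i\bar j}$ and $\nabla_k\nabla_{\bar l}\big(\chi(z,u)\big)$ are $O(\sigma)$. We apply $\Delta$ to the equation $\frac12(\sigma^2-|\hat g|^2)=\Sigma$ and commute derivatives. This gives
\[
\sum_iG_i\sigma_{i\bar i}\geq\Delta\Sigma+\sum_{i,j,k}|\nabla_k\hat g_{i\bar j}|^2-|\de\sigma|^2-C\sigma^2.
\]
Since $\de\Delta u=\de\sigma+O(\sqrt K)$, the total derivatives of $\Sigma(z,u,\de u)$ satisfy
\begin{align*}
|\de\Sigma|&\leq\sqrt2|\Sigma_p|U+|\de f|+C\tau K^{3/2},\\
\Delta\Sigma&\geq2\re(\Sigma^k\nabla_k\sigma)+\tau\lambda_{\min}(Q)U^2-C\tau KU-CK\sigma.
\end{align*}
Put $t_i=\lambda_i/\sigma$, so that $\sum t_i^2\leq1$. We obtain
\begin{equation}\label{Llog}
\begin{split}
L\log\sigma\geq{}&\frac1\sigma\Big(\sum_{i,j,k}|\nabla_k\hat g_{i\bar j}|^2-\sum_k(2-t_k)|\nabla_k\sigma|^2\Big)\\
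&+\tau\lambda_{\min}(Q)\frac{U^2}\sigma-C\tau U-C\sigma.
\end{split}
\end{equation}

For fixed $k$, let $y_i=\frac12(\nabla_k\hat g_{i\bar i}+\nabla_i\hat g_{k\bar i})$ and $N_k=|y_k|^2+2\sum_{i\neq k}|y_i|^2$. Then $\sum_{i,j,k}|\nabla_k\hat g_{i\bar j}|^2\geq\sum_kN_k$. Since $\omega$ is K\"ahler, $y_i=\nabla_k\hat g_{i\bar i}+O(\tau\sqrt K)$. The once differentiated equation is $\sigma\nabla_k\sigma-\sum_i\lambda_i\nabla_k\hat g_{i\bar i}=\nabla_k\Sigma$. It shows that
\[
\sum_it_iy_i=\nabla_k\sigma+E_k,\qquad\Big(\sum_k|E_k|^2\Big)^{1/2}\leq\mathcal E.
\]
By the Cauchy-Schwarz inequality, $|\sum_it_iy_i|^2\leq\frac12(1+t_k^2)N_k$. Hence
\[
N_k-(2-t_k)|\nabla_k\sigma|^2\geq\frac{t_k(1-t_k)^2}{1+t_k^2}|\nabla_k\sigma|^2-4|\nabla_k\sigma||E_k|.
\]
The first coefficient on the right is at least $-2\lambda_k^-/\sigma$. Substituting into \eqref{Llog} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C2}]
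We first show that $\sigma\leq CK$. Consider a maximum point of
\[
\log\sigma+b|\de u|^2+\Psi,\qquad\Psi=e^{B(M_0-u)}\geq1,
\]
where $B$ is a large constant to be determined. The last two terms are bounded, so it suffices to bound $\sigma/K$ at this point, and we may assume $\sigma\geq K$ there. Constants that depend on $B$ are denoted by $C_B$.

From \eqref{gen} and its first derivative, we get
\[
Lu=-\sum_iG_i\chi_{i\bar i}+O(K),\qquad L|\de u|^2\geq\sum_iG_iU_i^2-CK\sigma.
\]
We also have $|\nabla_k|\de u|^2|\leq\sqrt2|\de u|U_k$. By (b) and the Cauchy-Schwarz inequality,
\begin{align*}
L(b|\de u|^2)&\geq\frac b2\sum_iG_iU_i^2-C\sum_iG_i|u_i|^2-C\sigma,\\
L\Psi&\geq B\Psi\sum_iG_i\chi_{i\bar i}+B^2\sum_iG_i|u_i|^2-C_BK.
\end{align*}
The first derivatives of the test function vanish, so $|\ell_k|\leq\sqrt2\,b|\de u|U_k+C_B|u_k|$. Since $\lambda_k^-\leq G_k$ and $b|\de u|^2\leq\frac1{64}$,
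\[
2\sum_k\lambda_k^-|\ell_k|^2\leq\frac b8\sum_kG_kU_k^2+C_B\sum_k\lambda_k^-|u_k|^2.
\]
By \eqref{gamma}, $\tau\leq C\sqrt\gamma$ and $|\de f|/\sigma+\tau\sqrt K\leq C\sqrt K\min\{1,\sqrt\gamma\}$. Therefore
\begin{align*}
4|\ell|\mathcal E+C\tau U&\leq8b|\de u||\Sigma_p|\frac{U^2}\sigma+\sqrt\gamma\,U\Big(C+C_B\frac K\sigma\Big)+C_BK\\
&\leq\big(8b|\de u||\Sigma_p|+\gamma\big)\frac{U^2}\sigma+C\sigma+C_BK.
\end{align*}
Finally, $\frac b8\sum G_iU_i^2\geq\frac18b\Sigma U^2/\sigma$ by \eqref{Gi}. We combine these inequalities with Lemma \ref{jac}. The terms in $U^2/\sigma$ cancel by the definition of $\gamma$. For large $B$, we are left with
\begin{equation}\label{main}
0\geq\frac b4\sum_iG_iU_i^2+B\Psi\sum_iG_i\chi_{i\bar i}+\sum_i(G_i-C_B\lambda_i^-)|u_i|^2-C_1\sigma-C_BK,
\end{equation}
where $C_1$ is independent of $B$. We fix $B\geq2M_0(C_1+1)$, and then a small $\delta>0$.

Suppose that $|\lambda_i|\leq\delta\sigma$ for all $i\geq2$. Then $G_1\leq n\delta\sigma$, and $|G_i-\sigma|\leq\delta\sigma$ for $i\geq2$. By (a),
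\[
\sum_iG_i\chi_{i\bar i}\geq\sigma\Big(\sum_{i\geq2}\chi_{i\bar i}-C\delta\Big)\geq\frac\sigma{2M_0}.
\]
Also $G_i\geq C_B\lambda_i^-$ for every $i$, because $\delta$ is small. So \eqref{main} gives $\sigma\leq C_BK$.

Suppose instead that $|\lambda_i|>\delta\sigma$ for some $i\geq2$. We may assume that $\sigma$ is large, so that $U_i\geq\delta\sigma/2$. Then \eqref{Gi} and \eqref{main} give $\delta^2\sigma^3/K\leq C_BK\sigma$. Thus $\sigma\leq CK$ in both cases, and $|\de\dbar u|\leq CK$ on $M$.

It remains to bound $K$. Suppose that $K\to\infty$ along a sequence of equations and solutions with the same $M_0$. In coordinates centered at a maximum point of $|\de u|$, consider $\hat u(z)=u(z/\sqrt K)$. These functions, their gradients and their complex Hessians are bounded. Hence a subsequence converges in $C^1_{loc}(\mathbb C^n)$ to a bounded function $u_\infty$ with bounded gradient and $|\de u_\infty(0)|=1$. Since $\chi/K\to0$ and $\overline{\Gamma_2}$ is convex, $u_\infty$ is $2$-subharmonic. Since $\Sigma/K^2\to0$, identity \eqref{div} shows that $(\ddbar u_\infty)^2\wedge(\ddbar|z|^2)^{n-2}=0$.

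The Liouville theorem of \cite{DK17} states that a bounded $2$-subharmonic function on $\mathbb C^n$ with bounded gradient that solves this equation is constant. (For $n=2$, this is the classical theorem for plurisubharmonic functions.) This contradicts $|\de u_\infty(0)|=1$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

We use the continuity method with $s$ itself as the parameter, starting from $s=\infty$.

\subsection{Uniqueness}\label{sub:uniq}
The next lemma uses the logarithmic test function from the classical comparison principle for divergence form equations (cf. \cite[Chapter 10]{GT}).

\begin{lemma}\label{sign}
Let $w$ be a smooth function and $\Theta$ a smooth real $(1,1)$-form with $\ddbar(w\Theta)\wedge\omega^{n-2}=0$. If $\Theta\wedge\omega^{n-2}>0$ on $\{w=0\}$, then either $w\equiv0$ or $w$ has no zero.
\end{lemma}

\begin{proof}
For some $\delta>0$, we have $\Theta\wedge\omega^{n-2}\geq\delta\omega^{n-1}$ on $\{|w|\leq\delta\}$. Let $\hat w=\min\{w_+,\delta\}$. Testing the equation against $(\hat w+\ve)^{-1}$ gives
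\[
\int_M\frac{|\de\hat w|^2}{(\hat w+\ve)^2}\omega^n\leq C\int_M\frac{\hat w|\de\hat w|}{(\hat w+\ve)^2}\omega^n\leq C\int_M\frac{|\de\hat w|}{\hat w+\ve}\omega^n.
\]
So $\log(1+\hat w/\ve)$ has bounded Dirichlet energy as $\ve\to0$. This function vanishes on $\{w<0\}$ and tends to infinity on $\{w>0\}$. By the Poincar\'e inequality, one of these two sets is empty. The strong maximum principle now shows that $\{w=0\}$ is open.
\end{proof}

The linearization of \eqref{FY} at $\vp$ is $w\mapsto\ddbar(w\ti\omega_\vp)\wedge\omega^{n-2}$. If $\vp$ and $\vp'$ are admissible solutions, then $w=\vp'-\vp$ satisfies the equation of Lemma \ref{sign} with $\Theta=\int_0^1\ti\omega_{\vp+tw}\,dt$. On $\{w=0\}$, we have $\Theta=\frac12(\ti\omega_\vp+\ti\omega_{\vp'})$. Hence $\vp$ and $\vp'$ are equal or strictly ordered. We write $\vp_s$ for the unique admissible solution corresponding to $s\in S$.

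\subsection{Openness}
Fix $\beta\in(0,1)$. At an admissible solution, the linearized operator is elliptic of index zero. Its adjoint $w\mapsto\ddbar w\wedge\ti\omega\wedge\omega^{n-2}$ annihilates only the constants. So it maps $C^{2,\beta}$ onto the $C^\beta$ densities of integral zero, and its kernel is a line. By Lemma \ref{sign}, this line is spanned by a positive function. The implicit function theorem gives a strictly increasing curve of admissible solutions through the given one. Thus $S$ is open, and $s\mapsto\vp_s$ is continuous into $C^{2,\beta}$. In particular, $s_*\notin S$.

To start the method, write $v=t^{-1}+w$ with $\int_Mw\,\omega^n=0$. Then $e^{-\vp}=t/(1+tw)$ and $\ddbar\vp=\ddbar\log(1+tw)$. So \eqref{FY} depends smoothly on $(t,w)$ near $t=0$, where it becomes $(n-1)!\Delta w=-\mu$. By the implicit function theorem, it has solutions $w_t$, bounded in $C^{2,\beta}$, for small $t>0$, and these are admissible. We conclude that $s_*<\infty$, and that $\theta(\vp_s)\to0$ as $s\to\infty$ when $\alpha>0$.

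\subsection{Closedness}
\begin{lemma}\label{closed}
Let $s_j\in S$ converge to $s>0$. If $|\vp_{s_j}|+|\de\dbar\vp_{s_j}|$ is bounded and $F\geq c>0$ along these solutions, then $s\in S$.
\end{lemma}

\begin{proof}
The solutions are bounded in $C^{1,\beta}$, so $\chi_v^+$ and $\log F$ are bounded in $C^\beta$. For admissible solutions with bounded $C^0$ norm and Laplacian, and with such coefficients, \cite[Theorem 1.1]{TWWY15} gives a $C^{2,\beta'}$ bound for some $\beta'>0$. By Schauder estimates, a subsequence converges smoothly. The limit is admissible because $F\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
With $u=2n\alpha\vp$, equation \eqref{FY} has the form \eqref{gen} with $\tau=1$, $f=0$ and $\Sigma=\binom n2F$.

(i) Suppose that $s_*>s_0$, and let $s\in(s_*,s_*+1]$. There is $c_0>0$ such that $\chi_t^\pm\wedge\omega^{n-2}\geq c_0t\,\omega^{n-1}$ for all $t\geq s_*$. Proposition \ref{C0} bounds $\vp_s$ independently of $s$. Since $\alpha<0$, we have $\lambda_{\min}(Q)\geq c>0$. So $F$ is positive and coercive in $p$, and it has a positive lower bound on the relevant range of $t$. Condition (b) of Proposition \ref{C2} holds with $b=\ve/K$, for a small $\ve$ independent of $s$. Now Lemma \ref{closed} gives $s_*\in S$, a contradiction.

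(ii) If $\Lambda=0$, all constants are admissible solutions, so we assume $\Lambda>0$. Let $\alpha<0$ and $t\geq C_0\Lambda$, with $C_0$ large and uniform. Then $\chi_t^\pm\geq\frac34t\omega$, and
\begin{align*}
F&\geq\tfrac12t^2+3|\alpha|t|p|^2-C\alpha^2\|\rho\|_{C^2}(1+|p|)t^{-1}-C\Lambda^2\\
&\geq\tfrac12t^2-C(\Lambda^5t^{-3}+\Lambda^3t^{-1}+\Lambda^2)>0.
\end{align*}
Hence $s_*\leq s_0\leq C_0\Lambda$.

Let $\alpha>0$. We may decrease $\theta_0$ in Proposition \ref{C1}, and we take $C_0\geq\theta_0^{-5/2}$. The function $\theta(\vp_s)$ is continuous and tends to $0$ at infinity. By Proposition \ref{C1}, it cannot take the value $\theta_0$ when $s>C_0\Lambda$. Therefore
\begin{equation}\label{theta}
\theta(\vp_s)<(\Lambda/s)^{2/5}<\theta_0\qquad\text{for }s>\max\{s_*,C_0\Lambda\}.
\end{equation}
Suppose that $s_*>C_0\Lambda$, and let $s\in(s_*,s_*+1]$. Then $\vp_s$ is bounded in $C^1$ by Proposition \ref{C0} and \eqref{theta}. For small $\theta_0$, \eqref{F} and \eqref{Fclose} give
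\[
\Sigma\geq\tfrac12v^2,\qquad|\de u||\Sigma_p|\leq C\theta_0^2v^2,\qquad\lambda_{\min}(Q)\geq-C_1v/\alpha,
\]
with uniform $C$ and $C_1$. Take $b=N/(\alpha v)$, where $N=32(C_1+1)$. Then
\[
b|\de u|^2\leq4n^2N\theta_0^2\leq\frac1{64},\qquad
\gamma\geq\Big(\frac N{16}-C_1-8CN\theta_0^2\Big)\frac v\alpha\geq\frac v\alpha,
\]
if the uniform constant $\theta_0$ is small enough. So Proposition \ref{C2} applies with $M_0$ independent of $s$. Lemma \ref{closed} again gives the contradiction $s_*\in S$.

Finally, for $s>C_0\Lambda$ and either sign of $\alpha$, Proposition \ref{C0} gives $s\leq A^{-1}\leq s+C(\|\mu\|_{C^0}+\Lambda)$. The statement about $A$ follows from the intermediate value theorem, after enlarging $C_0$.
\end{proof}

\subsection{The sharp threshold}
\begin{proof}[Proof of Theorem \ref{thm2}]
In this proof, constants may depend on $\rho$ and $\mu$, but not on $\alpha$ or $s$. In case (i), Proposition \ref{C0} gives
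\begin{equation}\label{oscC}
s\leq A^{-1}\leq\max v\leq s+C
\end{equation}
for every admissible solution, so the statement about $A$ follows from the one about $S$. For bounded $|\alpha|$, both parts follow from Theorem \ref{thm1} (ii). We therefore assume that $|\alpha|$ is large. Then $\Lambda\leq Cs_1$, and $s_1/|\alpha|$ is small. The quantity $s_1^2/|\alpha|$ is bounded in case (i), and is a constant multiple of $|\alpha|^{1/3}$ in case (ii).

\smallskip
\emph{Step 1. In case (i), $S\subset[c_1s_1,\infty)$ for some $c_1\in(0,\frac12]$.}
If $\alpha>0$, then $F>0$ gives $\max v>s_1$. If $\alpha<0$, then $\sigma_1(\ti\omega)>0$ gives $2|\alpha|\Delta\vp<v$. Integrating against the normalized volume form, we find
\[
\int v|\de\vp|^2=\int(\max v-v)\Delta\vp\leq\frac{(\max v)^2}{2|\alpha|}.
\]
Now $F>0$ gives $\int\kappa_+\leq3(\max v)^2$, while $\int\kappa_+\geq cs_1^2$. For both signs, the assertion follows from \eqref{oscC}. In case (ii), we simply put $c_1=\frac12$.

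\smallskip
\emph{Step 2. Rescaling.} For $s\in S\cap[c_1s_1,|\alpha|]$, set
\[
\tau=\frac s{2n|\alpha|},\qquad u=\frac{2n\alpha}s\log\frac vs.
\]
Put $h=\kappa/s^2$ and $q=2$ in case (i), and $h=-4n\alpha^2\nu/s^3$ and $q=3$ in case (ii). Then $\|h\|_{C^2}\leq C$ and
\[
m:=1-\max_Mh=1-(s_1/s)^q.
\]
The number $|\alpha|\|\rho\|_{C^0}/s^2$ is small, so Proposition \ref{C0} gives
\[
|u|\leq C\big(|\alpha|s^{-2}\|\mu\|_{C^0}+\alpha^2s^{-3}\|\nu\|_{C^0}\big)\leq C.
\]
We have $v=se^{\pm\tau u}$, where $\pm$ is the sign of $\alpha$, and
\[
\hat\omega:=s^{-1}\ti\omega=e^{\pm\tau u}\omega+\alpha s^{-2}e^{\mp\tau u}\rho+\ddbar u.
\]
In case (ii), $\alpha^2s^{-3}\leq C$ and $|\alpha|s^{-2}=2n\tau\alpha^2s^{-3}\leq C\tau$. Dividing \eqref{F} by $s^2$, we see in both cases that $u$ solves an equation \eqref{gen} with $f=\binom n2(1-h)$, and that (a) holds with $M_0$ independent of $\alpha$ and $s$. Moreover, $\mp Q\geq c>0$ along the solution. In particular,
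\begin{equation}\label{Sig}
|\Sigma-f|+|\de u||\Sigma_p|\leq C\tau K,\qquad\text{and}\qquad\Sigma\leq f+C\tau\ \text{ if }\alpha>0.
\end{equation}

\begin{claim}\label{cl2}
There are constants $N$ and $K_1$ such that $K\leq K_1$ whenever $\alpha<0$ or $m\geq N\tau K$. If $m\geq N\tau K$, then also $\Sigma\geq\tau$.
\end{claim}

Since $\Sigma>0$ at a maximum point of $h$, \eqref{Sig} gives $m\geq-C\tau K$. The function $\max h-h$ is nonnegative with bounded Hessian, so
\[
|\de f|^2\leq C(\max h-h)=C(1-h-m)\leq C(\Sigma+\tau K).
\]
Thus \eqref{gamma} holds as soon as $\gamma\geq c(\Sigma/K+\tau)$. If $\alpha<0$, this is true for $b=\ve/K$ with $\ve$ small, because $Q\geq c$. If $m\geq N\tau K$, then $\Sigma\geq(N-C)\tau K$. The choice $b=1/(64K)$ then gives $\gamma\geq\Sigma/(512K)-C\tau$, which suffices when $N$ is large. Claim \ref{cl2} now follows from Proposition \ref{C2}.

\smallskip
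\emph{Step 3. Non-existence.} Let $s\in S\cap[c_1s_1,s_1]$. We evaluate $\Sigma>0$ at a maximum point of $h$ once more. Using \eqref{Sig}, and Claim \ref{cl2} if $\alpha<0$, we get $m\geq-C\tau$. Hence $s_1/s\leq1+C\tau$, and so $s\geq s_1-Cs_1^2/|\alpha|$. Together with Step 1, this proves the second inclusion in (i) and the lower bound for $s_*$ in (ii).

\smallskip
\emph{Step 4. Existence.} Let $s_2=C_2s_1$, with $C_2\geq2$ so large that $s_2>C_0\Lambda\geq s_*$. For large $|\alpha|$, we have $s_2\leq|\alpha|$. If $\alpha>0$, then $\tau K\leq\tau+2n\theta^2$. By \eqref{theta}, we may choose $C_2$, and then $|\alpha|$, so large that $N\tau K\leq\frac12\leq m$ at $s=s_2$. So $K\leq K_1$ at $s=s_2$, for either sign of $\alpha$.

Let $s_3=s_1+C_3s_1^2/|\alpha|$, where $C_3=NK_1C_2^2$. For large $|\alpha|$ we have $s_3<s_2$, and for $s\in[s_3,s_2]$,
\[
m\geq\frac{s-s_1}s\geq\frac{C_3}{C_2^2}\frac s{|\alpha|}\geq2NK_1\tau.
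\]
By Claim \ref{cl2}, the inequality $K\leq2K_1$ improves to $K\leq K_1$ in this range. By continuity, $K\leq K_1$ and $\Sigma\geq\tau$ for $\max\{s_*,s_3\}<s\leq s_2$. Proposition \ref{C2} also bounds $|\de\dbar u|$ there. If $s_*>s_3$, then Lemma \ref{closed} gives $s_*\in S$, which is impossible. Hence $s_*\leq s_3$, and the theorem is proved.
\end{proof}

\subsection{Examples}
\begin{proof}[Proof of Theorem \ref{thm3}]
By uniqueness, an admissible solution is invariant under every holomorphic isometry that preserves $\mu$. On $\mathbb T$, let $w$ be a smooth function of $z_1$ alone, and let $\mu=-(n-1)!\Delta w$. Then admissible solutions depend only on $z_1$, and \eqref{FY} says that $v-w$ is constant. Since $\ti\omega$ has $n-1$ eigenvalues equal to $v$, such a function $v>0$ is admissible if and only if
\begin{equation}\label{1d}
F=v^2+4\alpha\Big(\Delta w-\frac{|\de w|^2}v\Big)>0.
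\end{equation}

(i) Here $w=a(1-\cos x)$ takes all values in $[0,2a]$, and $v=s+w$. We compute
\[
vF=(s+w)^3+\alpha\big(as-(a+s)w\big).
\]
If $\alpha<0$, this is smallest at $w=0$, where it equals $s(s^2-|\alpha|a)$. Since $s_0^2=|\alpha|a$, we get $S=(s_0,\infty)$. Now let $\alpha>0$ and $27s^2\leq\alpha a$. If $s\leq a$, then $vF<27s^3-\alpha as\leq0$ at $w=2s$. If $s\geq a$, then $F\leq9s^2-\alpha a<0$ at $w=2a$. So $s\notin S$. Since $\Lambda^2=(n-1)!\,\alpha a/4$, part (i) follows.

(ii) Let $w_\ve=\zeta\log(|z_1|^2+\ve^2)$, where $0\leq\zeta(z_1)\leq1$ is a cut-off function supported in $\{|z_1|<\frac12\}$ and equal to $1$ near $0$. For small $\ve$, we have $w_\ve(0)\leq w_\ve\leq0$ and $\Delta w_\ve\geq-C_1$, with $C_1$ independent of $\ve$. At a point where $|z_1|^2=N\ve^2$,
\[
\Delta w_\ve=\frac1{\ve^2(1+N)^2},\qquad|\de w_\ve|^2=N\Delta w_\ve.
\]
Take $w=w_\ve$, so that $\kappa\leq4\alpha C_1$. Given $s$, choose $N>s+\log(1+N)$. At the above point $v=s+\log(1+N)<N$, so \eqref{1d} fails for small $\ve$. Thus $s_*\to\infty$ as $\ve\to0$.

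(iii) First let $\alpha<0$. On $\mathbb T$, take $w=Be^{-w_\ve/2}$ with $B>2|\alpha|C_1$. The solution $v=w$ is admissible, because $F=w(w+2|\alpha|\Delta w_\ve)>0$. Now consider the larger solution $v=w+B/(3\ve)$. Where $|z_1|^2=8\ve^2$, we have $v=2w$ and
\[
F=2w\Big(\frac{2B}{3\ve}-\frac{|\alpha|}{81\ve^2}\Big),
\]
which is negative for small $\ve$. Since $S$ contains all large numbers, it is not an interval.

Now let $\alpha>0$. The problem is unchanged when $v$, $\alpha$ and $\mu$ are multiplied by the same positive constant, so we may assume $2n\alpha=1$. Take $M=\mathbb{CP}^n$ with $\omega=\ddbar\log(1+|z|^2)$. Put $t=\log|z|^2$ and $y=e^t/(1+e^t)$, and let primes denote $d/dt$. If $\mu$ is $U(n)$-invariant, then every admissible solution is a function of $t$. For such functions, $\ti\omega$ has the eigenvalue $v+\vp'/y$ with multiplicity $n-1$, and the eigenvalue $v+\vp''/y'$. So \eqref{adm} reads
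\begin{equation}\label{radial}
v+\frac{\vp'}y>0,\qquad v+\frac{\vp''}{y'}>-\frac{n-2}2\Big(v+\frac{\vp'}y\Big).
\end{equation}
Integrating \eqref{FY} over balls centered at $0$ shows that $J(t)=\vp'^2+2yv\vp'$ is determined by $\mu$. By \eqref{radial}, $\vp'=\sqrt{y^2v^2+J}-yv$. Hence, at a fixed $t_0$, every admissible solution satisfies $0<F=\Phi(v(t_0))-\kappa(t_0)$, where
\[
\Phi(v)=v^2-\frac{2v}{ny'}\big(\sqrt{y^2v^2+J}-yv\big)^2,\qquad
\frac{d\Phi}{dv}=2v-\frac{2\vp'^2}{ny'}\cdot\frac{\vp'-yv}{\vp'+yv}.
\]

We start from the function $e^\vp=2(1+N|z|^2)/(1+|z|^2)$ with $N>1$. It satisfies
\[
\ti\omega=(v-1)\omega+\ddbar\log(1+N|z|^2)>0.
\]
At $t_0=-\log N$, we have $v\to4$, $\vp'\to\frac12$ and $y,y'\to0$ as $N\to\infty$. Fix $N$ so large that $J(t_0)>0$ and $d\Phi/dv<0$ at $v_0=v(t_0)$. Then fix $v_1>v_0$ with $\Phi(v_1)<\Phi(v_0)$.

Next we replace $\vp$ by $\vp+c\delta^2\xi((t-t_0)/\delta)$, where $\xi\in C_c^\infty(\mathbb R)$ satisfies $\xi(0)=\xi'(0)=0$ and $\xi''\geq\xi''(0)=-1$. This changes neither $v_0$ nor $\Phi$. Choose $c>0$ so that the second inequality in \eqref{radial} still holds at $t_0$, but so narrowly that
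\[
\tbinom n2^{-1}\sigma_2(\ti\omega)(t_0)<\Phi(v_0)-\Phi(v_1).
\]
For small $\delta$, the new function satisfies \eqref{adm} everywhere. We define $\mu$ by requiring that this function solve \eqref{FY}. The last inequality says that $\Phi(v_1)-\kappa(t_0)<0$, so no admissible solution has $v(t_0)=v_1$. But $s\mapsto e^{\vp_s(t_0)}$ is continuous on $S$, takes the value $v_0<v_1$, and is unbounded. Therefore $S$ is not an interval.
\end{proof}

\end{document}
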